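# ON THE DECOMPOSITION OF CR DISTRIBUTIONS INTO BOUNDARY VALUES OF HOLOMORPHIC FUNCTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for all CR distributions near a point of a smooth generic submanifold $M$ of $\mathbb C^n$ to be finite sums of boundary values from wedges. The condition is an inequality for analytic discs in a complex chart of the conormal bundle of $M$. We also prove Martineau's edge of the wedge theorem for an arbitrary smooth generic edge, and we show that a decomposable smooth CR function has a decomposition with smooth terms. As applications, we extend the Baouendi–Rothschild–Treves theorem beyond rigid manifolds, and we find an exact logarithmic threshold for decomposability in a family of manifolds of codimension two.

## 1 Introduction

### 1.1 Statement of Results

Let $M$ be a smooth ($\mathcal C^\infty$) generic submanifold of $\mathbb C^m_z\times\mathbb C^d_w$, $m,d\ge1$, given near the origin by
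$$\operatorname{Im}w=\varphi(z,s),\qquad s=\operatorname{Re}w,\qquad \varphi(0)=0,\quad d\varphi(0)=0.$$
After a dilation we may assume $|\varphi_{ss}(0)(s,s)|\le |s|^2/2$. We put $w(z,s)=s+i\varphi(z,s)$, and we work with germs at the origin.

**Definition 1.1.1** Let $\Gamma\subset\mathbb R^d$ be a nonempty open convex cone. A CR distribution $u$ **extends to** $\Gamma$ if, for every open convex cone $\Gamma'$ with $\overline{\Gamma'}\setminus0\subset\Gamma$, it is the boundary value of a holomorphic function of slow growth in the wedge $\{\operatorname{Im}w-\varphi\in\Gamma'\}$ near $0$. For $\Gamma=\mathbb R^d$ this means that $u$ is the restriction of a holomorphic germ. We call $u$ **decomposable** if it is a finite sum of CR distributions each of which extends to some cone.

All CR distributions are decomposable when $M$ is a hypersurface, is rigid, or is minimal. Trépreau showed that this fails for some $M$. Our main purpose is to determine the manifolds for which it holds.

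Write $a\cdot b=\sum a_kb_k$, $w^2=w\cdot w$ and $\langle\zeta\rangle=\sqrt{\zeta^2}$. Set
$$\Omega_r=\{(z,\zeta)\in\mathbb C^m\times\mathbb C^d:\ |z|<r,\ |\operatorname{Im}\zeta|<r|\operatorname{Re}\zeta|\},$$
$$\Theta(w,\zeta)=-i\zeta\cdot w-\tfrac12\langle\zeta\rangle w^2,\qquad \Psi(z,\zeta)=\max_{|s|\le\rho_0}\operatorname{Re}\Theta(w(z,s),\zeta).$$
Here $(z,\zeta)\in\Omega_{R_0}$, and $\rho_0,R_0$ are small constants fixed in Section 2.1. For $R\le R_0$, let $\Psi_R$ be the largest plurisubharmonic (psh) minorant of $\Psi$ on $\Omega_R$.

An analytic disc is a holomorphic map of the unit disc, continuous up to the boundary. The symbol $\oint$ denotes the mean over the unit circle. The **excess** and the **turning** of an analytic disc $f=(a,\zeta)$ in $\Omega_R$ are
$$E_R(f)=\oint\Psi\circ f-\Psi_R(f(0))\ \ge0,\qquad T_\varepsilon(f)=\min_{v\in\mathbb R^d,\,|v|=1}\oint\big(\varepsilon|\zeta|-v\cdot\operatorname{Re}\zeta\big)^+ .$$

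**Theorem 1.1.1** *The following are equivalent.*

**(A)** *Every germ of a CR distribution on $M$ is decomposable.*

**(B)** *Every germ of a smooth CR function on $M$ is decomposable.*

**(C)** *For every $R\in(0,R_0]$ there is $\varepsilon\in(0,R)$ such that every analytic disc $f$ in $\Omega_\varepsilon$ satisfies*
$$E_R(f)\ge\varepsilon\,T_\varepsilon(f).$$

The next two results need no hypothesis on $M$. The first is Martineau's edge of the wedge theorem for a CR edge.

**Theorem 1.1.2** *Suppose that $u_j$ extends to $\Gamma_j$ for $1\le j\le N$ and that $u_1+\dots+u_N=0$. Then there are CR distributions $u_{jk}=-u_{kj}$ such that $u_{jk}$ extends to $\Gamma_j+\Gamma_k$ and $u_j=\sum_k u_{jk}$.*

**Theorem 1.1.3** *Suppose that $u=u_1+\dots+u_N$ is smooth and that $u_j$ extends to $\Gamma_j$. Then $u=u_1'+\dots+u_N'$, where $u_j'$ is a smooth CR function that extends to $\Gamma_j$.*

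We give two applications of condition (C). For $x\in M$ and a unit vector $\xi\in\mathbb R^d$, the Levi form at $(x,\xi)$ is the complex Hessian of $\xi\cdot\varphi(z,\operatorname{Re}w)$ restricted to $T^{1,0}_xM$. Let $\nu(x,\xi)\ge0$ be the negative part of its least eigenvalue.

**Theorem 1.1.4** *Suppose that $|{}^t\varphi_s(x)\xi|\le C\nu(x,\xi)^\gamma$ for some $C,\gamma>0$, all $x$ near $0$ and all unit $\xi$. Then every CR distribution is decomposable. In particular this holds if $M$ is real analytic and ${}^t\varphi_s(x)\xi=0$ whenever the Levi form at $(x,\xi)$ is positive semidefinite.*

The rigid case is $\varphi_s\equiv0$.

**Theorem 1.1.5** *Let $g$ be a smooth complex valued function near $0\in\mathbb R$ with $g(0)=0$, and let $M_g\subset\mathbb C^4$ be given by*
$$\operatorname{Im}w_1=\operatorname{Re}\big(g(s_2)z_1\bar z_2\big),\qquad \operatorname{Im}w_2=0 .$$
*Every CR distribution on $M_g$ is decomposable if and only if $|g'(t)|\log(1/|g(t)|)$ is bounded, near $0$, on the set where $g'(t)\ne0$.*

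### 1.2 Remarks

The cone $\Omega_r$ is a chart of the conormal bundle of $M$ (Section 2.1). A disc of zero excess corresponds to a loop of conormal covectors over the boundary of an analytic disc attached to $M$, and a disc of small excess is close to such a loop (Lemma 4.1.1). Condition (C) says that these covectors stay in a proper convex cone, except on a set whose mass is controlled by the excess. For a hypersurface $T_{1/2}\equiv0$, so (C) is automatic.

Some quantitative condition is unavoidable. Consider
$$g_1(t)=e^{-1/t^2},\qquad g_2(t)=e^{-1/t^2}\sin(1/t)+i\exp(-e^{2/t^2}).$$
In the coordinates $(z,s)$, the manifolds $M_{g_1}$ and $M_{g_2}$ have the same Taylor series at $0$, the same CR orbits and the same Levi signatures. By Theorem 1.1.5, decomposition holds on the first and fails on the second. Section 4.3 shows that it can also fail when every CR orbit is a hypersurface of $M$.

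Theorem 1.1.3 is immediate when the dual cones of the $\Gamma_j$ meet only at $0$ (compare [E2]). In general they overlap, and the singularities of the $u_j$ can cancel.

### 1.3 Background

Decomposition for hypersurfaces is classical [AH]. Baouendi, Rothschild and Treves [BRT] proved it for rigid manifolds, and Baouendi and Rothschild [BR] studied it microlocally. At a minimal point a single wedge suffices, by Tumanov's theorem [Tu]. The first counterexample is due to Trépreau [Tr], whose obstruction is the propagation of singularities in the conormal bundle. The negative half of Theorem 1.1.5 is a quantitative form of that phenomenon. Decomposability is the hypothesis of Eisen's extension theorems for non generic manifolds [E1, E2]; for continuous CR functions he later obtained the extension without it [E3]. We know of no earlier characterization of the manifolds on which decomposition holds.

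For the edge $\mathbb R^d$, Theorem 1.1.2 is due to Martineau [Ma]. For two wedges with a generic edge see [Pi, AiH], and for the rigid theory see [BRT]. We know of no earlier proof for three or more wedges and an arbitrary generic edge.

We use the FBI transform as in [BCT, BR], with weights and contours in the manner of Sjöstrand [Sj]. Lemma 2.3.1 is a relative of Skoda's division theorem [Sk] and of Mustață's summation formula for multiplier ideals [Mu]. The idea of deriving a psh inequality from a solvability property by functional analysis comes from Hörmander [H2]. For general facts on CR distributions we refer to [BER, Tv].

### 1.4 Outline of the Paper

In Section 2 we transform CR distributions into holomorphic functions on $\Omega_r$ bounded by $e^\Psi$, up to a polynomial factor. Such a function can be split as soon as the logarithm of its modulus lies below a maximum of psh functions. This gives Theorems 1.1.2 and 1.1.3. Theorem 1.1.1 is proved in Section 3, and the applications are in Section 4.

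## 2 Splitting CR Distributions on a Generic Manifold

Let $\mathcal H$ be the space of functions $G$, holomorphic on some $\Omega_r$, such that
$$|G|\le C_k(1+|\zeta|)^ke^{\Psi}$$
for some $k$. We call $G$ **rapid** if this holds for all $k<0$ on one $\Omega_r$.

For a function $\psi$ on $\Omega_r$, let $\operatorname{sp}\psi$ be the closed cone of those $\xi\in\mathbb R^d\setminus0$ such that no estimate $\psi\le C-c|\zeta|$, $c>0$, holds in a conic neighborhood of $(0,\xi)$. For holomorphic $G$ we write $\operatorname{sp}G$ for $\operatorname{sp}\log|G|$. We call $G$ **negligible** if $\operatorname{sp}G$ is empty, that is, if $|G|\le Ce^{-c|\zeta|}$ on some $\Omega_r$. Since $|\Psi|\le Cr^2|\zeta|$ on $\Omega_r$, negligible functions are rapid.

Finally, put $\Gamma^*=\{\xi:\xi\cdot y\ge0\text{ for all }y\in\Gamma\}$, and let $w_0$ denote the constant function $1$. Our main tools are the following two propositions.

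**Proposition 2.0.1** *There is a map $u\mapsto Fu$ from CR distributions to $\mathcal H$, defined and linear modulo negligible functions, and there are linear maps $I_0,\dots,I_d$ from $\mathcal H$ to CR distributions, with these properties.*

*(i) If $u$ extends to $\Gamma$, then $\operatorname{sp}Fu\subset\Gamma^*$. If $u$ is smooth, then $Fu$ is rapid.*

*(ii) If $\operatorname{sp}G\subset\Gamma^*$, then $I_lG$ extends to $\Gamma$. If $G$ is rapid, then $I_lG$ is smooth.*

*(iii) $u-\sum_{l=0}^dI_lF(w_lu)$ is the restriction of a holomorphic germ.*

**Proposition 2.0.2** *Let $G\in\mathcal H$, and let $\psi_1,\dots,\psi_N$ be psh on some $\Omega_r$ with*
$$\psi_j\le\Psi+C\log(2+|\zeta|),\qquad \log|G|\le\max_j\psi_j .$$
*Then $G=\sum G_j$ with $G_j\in\mathcal H$ and $\operatorname{sp}G_j\subset\operatorname{sp}G\cap\operatorname{sp}\psi_j$. If $G$ is rapid, the $G_j$ can be taken rapid.*

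**Proof of Theorems 1.1.2 and 1.1.3.** Let $u=\sum_{j=1}^N u_j$, where $u_j$ extends to $\Gamma_j$. For each $l$ we may assume that $F(w_lu)=\sum_jF(w_lu_j)$. Proposition 2.0.2, with $\psi_j=\log|N\,F(w_lu_j)|$, gives
$$F(w_lu)=\sum_jG_{lj},\qquad \operatorname{sp}G_{lj}\subset\operatorname{sp}F(w_lu)\cap\Gamma_j^* .$$
Put $u_j'=\sum_lI_lG_{lj}$, and add the holomorphic remainder from (iii) to $u_1'$. Then $u=\sum u_j'$, and $u_j'$ extends to $\Gamma_j$. If $u$ is smooth, so is $u'_j$. This proves Theorem 1.1.3.

If $u$ extends to $\Gamma$, then $u_j'$ extends to $\Gamma+\Gamma_j$, because $(\Gamma+\Gamma_j)^*=\Gamma^*\cap\Gamma_j^*$. In the setting of Theorem 1.1.2, apply this to $u_1=-\sum_{k\ge2}u_k$. We obtain $u_1=\sum_{k\ge2}u_{1k}$, where $u_{1k}$ extends to $\Gamma_1+\Gamma_k$. The $N-1$ distributions $u_k+u_{1k}$ extend to $\Gamma_k$ and have sum zero. We put $u_{k1}=-u_{1k}$ and conclude by induction on $N$. ∎

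The rest of this section proves the two propositions.

### 2.1 Local Coordinates

The set $\Omega_r$ is pseudoconvex, because
$$|\operatorname{Im}\zeta|^2-r^2|\operatorname{Re}\zeta|^2=(1-r^2)|\operatorname{Im}\zeta|^2-r^2\operatorname{Re}\zeta^2$$
is psh. On it $|\zeta|$, $|\langle\zeta\rangle|$ and $\operatorname{Re}\langle\zeta\rangle$ are comparable.

For $z=0$ and real $\zeta$, the function $s\mapsto\operatorname{Re}\Theta(w(z,s),\zeta)$ has a critical point at $0$, with Hessian at most $-|\zeta|/2$. We fix $\rho_0$, and then $R_0$, so small that on $\Omega_{R_0}$ the Hessian is at most $-|\zeta|/4$ for $|s|\le\rho_0$ and the maximum is interior. The maximum point $s^*(z,\zeta)$ is smooth and homogeneous of degree $0$ in $\zeta$. On $\Omega_r$ we have
$$|s^*|\le Cr,\qquad|\Psi|\le Cr^2|\zeta|,\qquad \operatorname{Re}\Theta(w(z,s),\zeta)\le\Psi-\tfrac18|\zeta|\,|s-s^*|^2. \tag{2.1.1}$$
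We may assume $|\Psi|\le\operatorname{Re}\langle\zeta\rangle$. The functions $\Psi$ and $\Psi_R$ are homogeneous of degree one in $\zeta$, and $\Psi_R\ge-\operatorname{Re}\langle\zeta\rangle$.

Put $\kappa(w,\zeta)=\zeta-i\langle\zeta\rangle w$. Then $\partial_w\Theta=-i\kappa$, and
$$\Theta(w+iy,\zeta)=\Theta(w,\zeta)+\kappa\cdot y+\tfrac12\langle\zeta\rangle y^2. \tag{2.1.2}$$
For small $w$ the map $\zeta\mapsto\kappa$ has a holomorphic inverse $\zeta(w,\kappa)$. With $w=w(z,s)$, the equation $s=s^*(z,\zeta)$ reads
$$\operatorname{Im}\kappa=-{}^t\varphi_s(z,s)\,\xi,\qquad\xi=\operatorname{Re}\kappa. \tag{2.1.3}$$
This says that $\kappa\cdot dw$ is the $dw$ part of a covector conormal to $M$. Thus $(z,\zeta)\mapsto(z,s^*,\xi)$ is a diffeomorphism onto a conic open set of the conormal bundle.

For $x=(z,s)$ near $0$, let $\Sigma_x=\{\zeta:s^*(z,\zeta)=s\}$. This cone is parametrized by $\xi\in\mathbb R^d\setminus0$, with $\zeta=\xi+O(|x||\xi|)$. By (2.1.2),
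$$|e^{-\Theta(w(x)+iy,\zeta)}|\le e^{-\Psi(z,\zeta)-\xi\cdot y}\qquad(\zeta\in\Sigma_x,\ y\in\mathbb R^d). \tag{2.1.4}$$

Let $D_1,\dots,D_d$ be the vector fields in $s$ such that $D_kw_l=\delta_{kl}$. The CR vector fields are $L_j=\partial_{\bar z_j}-\sum_l(\partial_{\bar z_j}w_l)D_l$. Write $dw=\det(I+i\varphi_s)\,ds$. For $h$ compactly supported in $s$,
$$\int D_kh\,dw=0,\qquad\partial_{\bar z_j}\int h\,dw=\int L_jh\,dw .$$
We use two standard facts [Tv, BER]. A CR distribution is a smooth function of $z$ with values in the distributions in $s$. If $U$ has slow growth in a wedge containing the direction $y$, then the distributions $U(z,w(z,\cdot)+ity)$ converge as $t\to0^+$, locally uniformly in $z$.

### 2.2 Proof of Proposition 2.0.1

**(A) The map $F$.** Let $\chi(s)$ be a cutoff function with small support, equal to $1$ near $0$. Set
$$F_\chi u(z,\zeta)=\int u(z,s)\chi(s)e^{\Theta(w(z,s),\zeta)}\,dw .$$
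This function is holomorphic in $\zeta$, and it is $O((1+|\zeta|)^ke^\Psi)$ for some $k$. If $u$ is smooth, the bound holds for all $k$, by integration by parts with $\kappa\cdot De^\Theta=-i\kappa^2e^\Theta$.

Where $\chi\ne1$, (2.1.1) gives $\operatorname{Re}\Theta\le-c|\zeta|$ on $\Omega_r$ for small $r$. Hence a change of $\chi$ changes $F_\chi u$ by $O(e^{-c|\zeta|})$. For the same reason $\partial_{\bar z_j}F_\chi u=\int u\,(L_j\chi)e^\Theta dw$ is $O(e^{-c|\zeta|})$, together with its $z$ derivatives.

Subtract from $F_\chi u$ the solution of $\bar\partial_zv=\bar\partial_zF_\chi u$ of least $L^2$ norm on $|z|<r$. This solution is holomorphic in $\zeta$, and it is $O(e^{-c|\zeta|})$ with its $z$ derivatives on $|z|<r/2$. The difference is $Fu\in\mathcal H$.

Suppose that $u$ extends to $\Gamma$ and that $\xi_0\notin\Gamma^*$. Choose $y\in\Gamma$ with $\xi_0\cdot y<0$, and let $U$ be the extension. For small $h>0$,
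$$F_\chi u=\int\chi\,(Ue^\Theta)(z,w+ihy)\,dw+i\int_0^h\!\!\int(y\cdot D\chi)\,(Ue^\Theta)(z,w+ity)\,dw\,dt .$$
If $h$ and the support of $\chi$ are small, then (2.1.2) gives $\operatorname{Re}\Theta(w+ity,\zeta)\le\operatorname{Re}\Theta(w,\zeta)-ct|\zeta|$ in a conic neighborhood of $(0,\xi_0)$. By (2.1.1), both terms decay exponentially in a smaller one. This proves (i).

**(B) The maps $I_l$.** Let
$$b_0=(2\pi)^{-d}\Big(1-\frac i2\,\frac{w\cdot\zeta}{\langle\zeta\rangle}\Big),\qquad b_l=-\frac i2(2\pi)^{-d}\frac{\zeta_l}{\langle\zeta\rangle}\quad(1\le l\le d).$$
For $G\in\mathcal H$ and $\delta>0$, define the holomorphic function
$$I_l^\delta G(z,w)=\int_{\mathbb R^d}b_l\,G(z,\zeta)\,e^{-\Theta(w,\zeta)-\delta\zeta^2}d\zeta .$$
To estimate it at $(z,w(x)+iy)$, we move the contour to $\Sigma_x$ and use (2.1.4). A derivative in $z$ or $w$ costs a factor $1+|\zeta|$, by Cauchy's inequalities. So if $G$ is rapid, $I_l^\delta G|_M$ converges in $\mathcal C^\infty$ near $0$ as $\delta\to0$.

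In general we use the identity $(1-i\kappa\cdot\partial_w)e^{-\Theta}=(1+\kappa^2)e^{-\Theta}$. Applied $k$ times, it gives
$$b_le^{-\Theta}=\sum_{|\alpha|\le k}\partial_w^\alpha\big(b_{l\alpha}e^{-\Theta}\big),\qquad b_{l\alpha}=O((1+|\zeta|)^{-k}),$$
with $b_{l\alpha}$ holomorphic. For large $k$ the integrals with amplitudes $b_{l\alpha}G$ converge uniformly on $M$. On holomorphic functions $\partial_{w_k}$ acts as $D_k$. Hence $I_l^\delta G|_M$ converges to a CR distribution $I_lG$.

Now let $\operatorname{sp}G\subset\Gamma^*$, and let $\Gamma'$ be as in Definition 1.1.1. For $\xi$ in a conic neighborhood of $\Gamma^*$ we have $\xi\cdot y\ge c|\xi||y|$ for all $y\in\Gamma'$. For the other $\xi$, and small $x,y$, the exponential decay of $G$ dominates the right side of (2.1.4). So $I_l^\delta G$ converges in the wedge to a holomorphic function of slow growth. The integrals with amplitudes $b_{l\alpha}G$ converge uniformly on the closed wedge, so the boundary value is $I_lG$. If $G$ is negligible, the convergence holds in a full neighborhood of $0$. This proves (ii).

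**(C) Inversion.** Fix $z$. For a distribution $h$ supported in $|s|\le\rho_0$, put
$$K_\delta h(w)=(2\pi)^{-d}\int_{\mathbb R^d}\!\int h(s')\,J\,e^{\Theta(w',\zeta)-\Theta(w,\zeta)-\delta\zeta^2}dw'\,d\zeta,\qquad J=1-\frac i2\,\frac{(w+w')\cdot\zeta}{\langle\zeta\rangle},$$
where $w=w(z,s)$ and $w'=w(z,s')$. We claim that $K_\delta h\to h$ on a fixed neighborhood of $0$. By the estimates in (A) and (B), the $K_\delta$ are equicontinuous from each Sobolev space to the distributions on such a neighborhood. So it suffices to treat smooth $h$.

Put $\eta=\zeta-\frac i2\langle\zeta\rangle(w+w')$. Then
$$\Theta(w',\zeta)-\Theta(w,\zeta)=i(w-w')\cdot\eta,\qquad J\,d\zeta=d\eta .$$
On $\Sigma_x$ the inner integral decreases rapidly in $\zeta$, uniformly in $\delta$. This remains true if $e^{-\delta\zeta^2}$ is replaced by $e^{-\delta\eta^2}$, whose $w'$ derivatives are uniformly bounded. By dominated convergence the two regularizations have the same limit. The second one equals
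$$(4\pi\delta)^{-d/2}\int h(s')e^{-(w-w')^2/4\delta}dw',$$
which tends to $h(s)$ [BT]. The claim follows.

Take $h=\chi u(z,\cdot)$ and replace each $F_\chi(w_lu)$ by $F(w_lu)$. We find that $u-\sum_lI_lF(w_lu)$ is the restriction of a function $H(z,w)$ that is smooth near $0$ and holomorphic in $w$. This restriction is CR, so $\bar\partial_zH=0$ on $M$. Each slice $z=\text{const}$ of $M$ is maximally real, so $\bar\partial_zH\equiv0$. This proves (iii). ∎

### 2.3 Resolution of a $\bar\partial$ Problem

We use Hörmander's theorem in the following form [H1; D, Ch. VIII]. Let $\Phi$ be smooth and psh on a pseudoconvex open set. Let $\beta$ be a closed $(0,1)$ form with $i\bar\beta\wedge\beta\le H\,i\partial\bar\partial\Phi$. Then $\beta=\bar\partial v$ for some $v$ with $\int|v|^2e^{-\Phi}\le\int He^{-\Phi}$.

**Lemma 2.3.1** *Let $\psi_0,\dots,\psi_N$ be psh on a pseudoconvex open set, and put $\psi=\max_{j\ge1}\psi_j$ and $\theta=4^{1-N}$. Let $G$ be holomorphic with $\int|G|^2e^{-\psi_0-\psi}<\infty$. Then $G=\sum_{j=1}^NG_j$, with $G_j$ holomorphic and*
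$$\int|G_j|^2e^{-\psi_0-\theta\psi_j-(1-\theta)\psi}<\infty .$$

**Proof of Lemma 2.3.1.** Suppose first that $N=2$ and that the weights are smooth. Put
$$q=\psi_1-\psi_2,\qquad\Phi=\psi_0+\tfrac14(\psi_1+\psi_2)+\tfrac12\log(e^{\psi_1}+e^{\psi_2}).$$
Where $|q|\le1$ we have $\Phi\ge\psi_0+\psi-\frac14$ and
$$i\partial\bar\partial\Phi\ge\frac{e^q}{2(1+e^q)^2}\,i\partial q\wedge\bar\partial q\ge\frac1{12}\,i\partial q\wedge\bar\partial q .$$
Choose a smooth $\sigma:\mathbb R\to[0,1]$ with $\sigma=0$ on $(-\infty,-1]$, $\sigma=1$ on $[1,\infty)$ and $|\sigma'|\le1$. We can solve $\bar\partial v=G\sigma'(q)\bar\partial q$ with
$$\int|v|^2e^{-\Phi}\le C\int|G|^2e^{-\psi_0-\psi}.$$
Put $G_1=\sigma(q)G-v$ and $G_2=G-G_1$. For $j=1,2$ we have $\Phi\le\psi_0+\frac14\psi_j+\frac34\psi+1$ everywhere. Moreover $\psi_1\ge\psi-1$ where $\sigma(q)\ne0$, and $\psi_2\ge\psi-1$ where $\sigma(q)\ne1$. This gives the required bounds, with an absolute constant.

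For general weights, take decreasing smooth psh approximations on a pseudoconvex exhaustion, and pass to the limit by Montel's theorem and Fatou's lemma.

For $N>2$, first split with the two weights $\psi_1$ and $\max_{j\ge2}\psi_j$. Then apply induction to the second piece, with $\psi_0$ replaced by $\psi_0+\frac34\psi$ and $\psi_j$ by $\psi_j/4$. ∎

**Proof of Proposition 2.0.2.** Replace $\psi_j$ by $\frac12(\psi_j+\log|G|)$. The hypotheses persist. By the bound on $\Psi$ in (2.1.1), the spectrum of the new $\psi_j$ lies in the required intersection. If $G$ is rapid, each new $\psi_j$ is at most $\Psi-k\log(1+|\zeta|)+C_k$ for every $k$.

Apply the lemma with the weights $2\psi_j$ and $\psi_0=(d+1)\log(1+|\zeta|^2)$. Then use the mean value inequality on polydiscs of radius $c/(1+|\zeta|)$ in $z$ and $c\min(1,|\zeta|)$ in $\zeta$, on which $\Psi$ varies by $O(1)$. This gives all the required bounds on $\Omega_{r/2}$, except for a factor $|\zeta|^{-d}$ near $\zeta=0$. To remove it, multiply each $G_j$ by $p=(1-e^{-\langle\zeta\rangle})^d$, and add the negligible function $(1-p)G$ to the first one. ∎

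## 3 Proof of the Main Result

Clearly (A) implies (B). We prove that (C) implies (A) and that (B) implies (C).

### 3.1 Sufficiency of the Condition

We use Poletsky's theorem [Po, BS]: the largest psh minorant of a continuous function $h$ on an open set is $\alpha\mapsto\inf\{\oint h\circ f:f(0)=\alpha\}$, where $f$ runs over the analytic discs in that set. We also need to mix discs. The following lemma is a special case of the approximation of Jensen measures by discs [BS].

**Lemma 3.1.1** *Let $f_1,\dots,f_N$ be analytic discs in an open set $\Omega$, all with center $\alpha$, and let $t_j>0$ with $\sum t_j=1$. There are discs $f$ in $\Omega$ with center $\alpha$ for which $\oint h\circ f$ is arbitrarily close to $\sum t_j\oint h\circ f_j$, for any finitely many continuous functions $h$.*

**Proof of Lemma 3.1.1.** Choose disjoint closed arcs of measure close to $t_j$. Let $p_j$ be in the disc algebra, with $|p_j|=1$ on the $j$-th arc and $|p_j|<1$ on the rest of the closed disc. Set
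$$f(\tau)=\alpha+\sum_j\big(f_j(\tau^\ell p_j(\tau)^k)-\alpha\big).$$
For large $k$, all terms but at most one are small at each $\tau$. So $f$ stays in a fixed compact subset of $\Omega$. As $\ell\to\infty$, the factor $\tau^\ell$ becomes equidistributed independently of $\tau$. Letting then $k\to\infty$ gives the result. ∎

**Proof that (C) implies (A).** Let $u$ be a CR distribution. Choose $R$ so that all the $F(w_lu)$ satisfy their bounds on $\Omega_R$, and take $\varepsilon$ from (C). Let $v_1,\dots,v_N$ be an $\varepsilon/2$-net of the unit sphere, and put
$$\beta_j=\big(\tfrac\varepsilon2|\zeta|-v_j\cdot\operatorname{Re}\zeta\big)^+ .$$
Then every disc in $\Omega_\varepsilon$ satisfies
$$E_R(f)\ge\varepsilon\min_j\oint\beta_j\circ f. \tag{3.1.1}$$
Let $\psi_j$ be the largest psh minorant of $\Psi-\frac\varepsilon N\beta_j$ on $\Omega_\varepsilon$.

**Claim:** $\Psi_R\le\max_j\psi_j$ on $\Omega_\varepsilon$.

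Suppose this fails at $\alpha$. By Poletsky's theorem there are discs $f_j$ with center $\alpha$ such that
$$0\le E_R(f_j)<\tfrac\varepsilon Nm_j,\qquad m_j=\oint\beta_j\circ f_j .$$
Choose $\mu>0$ so that the numbers $t_j=\mu/m_j$ have sum $1$. Then $\sum t_jE_R(f_j)<\varepsilon\mu$, while $\sum_kt_k\oint\beta_j\circ f_k\ge\mu$ for every $j$. Lemma 3.1.1 gives a disc that violates (3.1.1). This proves the claim.

Let $G=F(w_lu)$. For suitable $k$ and $C$, the psh function $\log|G|-k\log|1+\langle\zeta\rangle|-C$ lies below $\Psi$, hence below $\Psi_R$. By the claim, Proposition 2.0.2 applies with the weights $\psi_j+k\log|1+\langle\zeta\rangle|+C$. Their spectra lie in the cones $\{v_j\cdot\xi\ge\frac\varepsilon2|\xi|\}$, and each of these is the dual of a nonempty open convex cone. By Proposition 2.0.1, $u$ is decomposable. ∎

### 3.2 Necessity of the Condition

For $\alpha\in\Omega_\varepsilon$, define
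$$V_\varepsilon(\alpha)=\inf\Big\{\oint\Psi\circ f-\varepsilon T_\varepsilon(f):\ f\text{ a disc in }\Omega_\varepsilon,\ f(0)=\alpha\Big\}.$$
Condition (C) says that $\Psi_R\le V_\varepsilon$. The function $V_\varepsilon$ is homogeneous of degree one, and it increases as $\varepsilon$ decreases. Since $\oint|\zeta|\le2\operatorname{Re}\langle\zeta(0)\rangle$, we have $V_\varepsilon\ge-C\varepsilon|\zeta|$.

**Lemma 3.2.1** *If $u$ is decomposable, then $|F_\chi u|\le C(1+|\zeta|)^ke^{V_\varepsilon}$ on $\Omega_\varepsilon$ for some $C$, $k$ and $\varepsilon$.*

**Proof of Lemma 3.2.1.** We have $F_\chi u=\sum G_j+O(e^{-c|\zeta|})$, with $G_j\in\mathcal H$ and $\operatorname{sp}G_j\subset\Gamma_j^*$. Take a unit vector $v_j\in\Gamma_j$. For small $\varepsilon$,
$$\log|G_j|-k\log|1+\langle\zeta\rangle|-C\le\Psi-\varepsilon\big(\varepsilon|\zeta|-v_j\cdot\operatorname{Re}\zeta\big)^+\quad\text{on }\Omega_\varepsilon .$$
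The left side is psh, so it is at most $V_\varepsilon$. The remainder is $O(e^{V_\varepsilon})$ for small $\varepsilon$. ∎

**Proof that (B) implies (C).** Fix $R$. Choose $\rho$ so small that, for $x$ in $U=\{|z|<\rho,\ |s|<\rho\}$, the deformation of $\mathbb R^d$ to $\Sigma_x$ takes place in $\Omega_{R/4}$. Fix $\chi$ supported in $|s|<\rho$.

*Step 1: a uniform estimate.* In the Fréchet space of smooth CR functions on $U$, consider the sets
$$\{u:\ |F_\chi u|\le k(1+|\zeta|)^ke^{V_{1/k}}\text{ on }\Omega_{1/k}\}.$$
They are closed, convex and symmetric. By (B) and Lemma 3.2.1 they cover the space. By Baire's theorem there are $k$ and a continuous seminorm such that, for all small $\varepsilon$,
$$|F_\chi u|\le\|u\|\,(1+|\zeta|)^ke^{V_\varepsilon}\quad\text{on }\Omega_\varepsilon. \tag{3.2.1}$$

*Step 2: a test function.* Let $\alpha_0=(z_0,\zeta_0)\in\Omega_\varepsilon$ with $\lambda=|\zeta_0|\ge1$. The constants below do not depend on $\alpha_0$ or $\varepsilon$.

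By the Ohsawa–Takegoshi theorem [OT], given a psh function $\phi$ on a bounded pseudoconvex set and a point $\alpha$, there is a holomorphic $h$ with $h(\alpha)=1$ and $\int|h|^2e^{-\phi}\le Ce^{-\phi(\alpha)}$. The constant depends only on the set. The map $(z,\zeta)\mapsto(z,\zeta/(1+\langle\zeta\rangle))$ sends $\Omega_R$ biholomorphically onto a bounded set, with Jacobian $(1+\langle\zeta\rangle)^{-d-1}$. Hence there is $G_0$, holomorphic on $\Omega_R$, with
$$G_0(\alpha_0)=e^{\Psi_R(\alpha_0)},\qquad\int|G_0|^2e^{-2\Psi_R}|1+\langle\zeta\rangle|^{-2d-2}\le C .$$
Put $G=G_0\big(\langle\zeta\rangle/(1+\langle\zeta\rangle)\big)^{2d}e^{-\zeta^2/\lambda^2}$. The mean value inequality, as in Section 2.3, gives
$$|G(\alpha_0)|\ge ce^{\Psi_R(\alpha_0)},\qquad|G|\le C|\zeta|^d(1+|\zeta|)^Ce^{\Psi-|\zeta|^2/2\lambda^2}\quad\text{on }\Omega_{R/2}. \tag{3.2.2}$$
Define
$$p=\frac{\zeta+\zeta_0}{\langle\zeta\rangle+\langle\zeta_0\rangle},\qquad u(z,w)=\int_{\mathbb R^d}(1-iw\cdot p)\,G(z,\zeta)\,e^{-\Theta(w,\zeta)}d\zeta .$$
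This function is holomorphic near $U$. Moving the contour to $\Sigma_x$ shows that $\|u\|\le C\lambda^C$.

*Step 3: its transform.* We claim that
$$|F_\chi u(\alpha_0)|=(2\pi)^d|G(\alpha_0)|+O(\lambda^Ce^{-c\lambda}). \tag{3.2.3}$$
Put $\vartheta=w-\frac i2w^2p$. Then
$$\Theta(w,\zeta_0)-\Theta(w,\zeta)=i(\zeta-\zeta_0)\cdot\vartheta,\qquad d\vartheta\wedge d\zeta=(1-iw\cdot p)\,dw\wedge d\zeta .$$
The cones $\Sigma_{(z_0,s)}$, $|s|<\rho$, foliate an open cone $Y\subset\mathbb C^d$. We regard $s$, $w$, $\vartheta$ and $\chi$ as functions of $\zeta\in Y$; their gradients are $O(1/|\zeta|)$. On $Y\times[0,\infty)$ consider the form
$$\omega=e^{i(\zeta-\zeta_0)\cdot\vartheta_t}\,G(z_0,\zeta)\,d\vartheta_t\wedge d\zeta,\qquad\vartheta_t=\vartheta+it\,\overline{(\zeta-\zeta_0)} .$$
It is closed, being the pullback of a holomorphic form of top degree. Up to sign, $F_\chi u(\alpha_0)=\int_{t=0}\chi\omega$. Since $\operatorname{Re}\Theta(w,\zeta)=\Psi(z_0,\zeta)$ on $Y$, (3.2.2) gives
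$$|e^{i(\zeta-\zeta_0)\cdot\vartheta_t}G|\le C|\zeta|^d(1+|\zeta|)^C\exp\Big(\operatorname{Re}\Theta(w,\zeta_0)-t|\zeta-\zeta_0|^2-\frac{|\zeta|^2}{2\lambda^2}\Big).$$
The factor $|\zeta|^d$ absorbs the singularities at the vertex, so Stokes' theorem gives
$$\int_{t=0}\chi\omega=\int_{t=T}\chi\omega\pm\int_{0\le t\le T}d\chi\wedge\omega .$$
For small $\varepsilon$, on the support of $d\chi$ we have $\operatorname{Re}\Theta(w,\zeta_0)\le-c\lambda$ and $|\zeta-\zeta_0|\ge c\lambda$. So the last term is $O(\lambda^Ce^{-c\lambda})$, uniformly in $T$.

As $T\to\infty$, the leading term of $d\vartheta_T\wedge d\zeta$ is $(iT)^dd\bar\zeta\wedge d\zeta$, and $T^de^{-T|\zeta-\zeta_0|^2}$ tends to $\pi^d$ times the Dirac mass at $\zeta_0$. So the first term on the right tends to $(2\pi)^dG(\alpha_0)$, up to a constant of modulus one. This proves (3.2.3).

*Step 4: conclusion.* Take $\varepsilon$ so small that $V_\varepsilon\ge-c|\zeta|$, with $c$ as in (3.2.3). Then (3.2.1)–(3.2.3) give $e^{\Psi_R(\alpha_0)}\le C\lambda^Ce^{V_\varepsilon(\alpha_0)}$. Letting $\lambda\to\infty$ along a ray and using homogeneity, we get $\Psi_R\le V_\varepsilon$. This is (C), and Theorem 1.1.1 is proved. ∎

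## 4 Applications

### 4.1 Discs of Small Excess

Fix $R$, and let $r$ be small. Let $f=(a,\zeta)$ be a disc in $\Omega_r$ with $|\zeta(0)|=1$, and put $E=E_R(f)$. On the circle, set
$$s=s^*(a,\zeta),\quad w=w(a,s),\quad\kappa=\kappa(w,\zeta),\quad\xi=\operatorname{Re}\kappa,\quad\nu=\nu\big((a,s),\xi/|\xi|\big).$$
The sign $\lesssim$ allows constants independent of $f$ and $r$. We have $\oint|\zeta|^2\lesssim\oint\operatorname{Re}\zeta^2\le1$. To verify (C) it suffices to prove $T_{1/2}(f)\lesssim E$, and we may assume $E\le1$.

Let $\widetilde h$ denote the conjugate function of $h$. For fixed real $k$ and small $r$, the weights $|\zeta|^{\pm k}$ are comparable to the positive harmonic functions $\operatorname{Re}\langle\zeta\rangle^{\pm k}$. So $|\zeta|^k$ satisfies the $A_2$ condition, uniformly in $f$. By [HMW], conjugation is therefore bounded on $L^p(|\zeta|^kd\theta)$ for $2\le p<\infty$, uniformly in $f$.

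**Lemma 4.1.1** *There is a holomorphic map $W$ on the disc with $|W|\le1/10$ and $\oint|\zeta|\,|w-W|^2\lesssim E$.*

**Proof of Lemma 4.1.1.** Put $\vartheta=w-\frac i2w^2\zeta/\langle\zeta\rangle$, so that $\partial_\zeta\Theta=-i\vartheta$. Let $\delta=R/10$ and
$$Q=16\delta^{-2}|\langle\zeta\rangle|\,|h|^2-2\operatorname{Re}\langle\zeta\rangle .$$
On $\Omega_{R/2}\times\mathbb C^d_h$, define $\Lambda=\max\big(Q,\Psi_R(z,\zeta+\langle\zeta\rangle h)\big)$ for $|h|<\delta$, and $\Lambda=Q$ otherwise. The term $Q$ is the larger one for $|h|\ge\delta/2$, so $\Lambda$ is psh. By Taylor's formula for $\Psi$,
$$\Lambda\le\Psi+\operatorname{Re}(-i\langle\zeta\rangle\vartheta\cdot h)+C|\zeta||h|^2 .$$
Apply the mean value inequality to the disc $(a,\zeta,h)$, where $h(0)=0$, and optimize over complex multiples of $h$. We get
$$\Big|\oint\langle\zeta\rangle\vartheta\cdot h\Big|^2\lesssim E\oint|\zeta||h|^2 .$$
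So $\langle\zeta\rangle^{1/2}\vartheta$ is within $C\sqrt E$ of $H^2$ in the $L^2$ norm. Hence there is $Y\in H^2$ with $\oint|\zeta||\vartheta-Y|^2\lesssim E$.

The map $w\mapsto\vartheta$ has an inverse on a fixed ball $|\vartheta|\le\delta_0$. This inverse is bounded by $1/10$, Lipschitz, and holomorphic in $\vartheta$ and $\zeta/\langle\zeta\rangle$. For small $r$ our $\vartheta$ takes values in that ball. Put
$$q=\log^+(|Y|/\delta_0)\le|Y-\vartheta|/\delta_0,\qquad Y_1=Ye^{-q-i\widetilde q}.$$
Then $|Y_1|\le\delta_0$ and $|Y_1-\vartheta|\le|Y-\vartheta|+\delta_0|q+i\widetilde q|$. So $\oint|\zeta||\vartheta-Y_1|^2\lesssim E$. Let $W$ be the image of $Y_1$ under the inverse map. ∎

**Lemma 4.1.2** $\oint|\zeta|\nu^3\lesssim E$.

**Proof of Lemma 4.1.2.** Since $E\ge\oint(\Psi-\Psi_R)\circ f$, it suffices to show that $\Psi-\Psi_R\gtrsim\nu^3$ at each point of $\Omega_{R/2}$ with $|\zeta|=1$ and $\nu>0$. Freeze $\xi$ at this point and put
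$$h=\operatorname{Re}\Theta-\xi\cdot(\operatorname{Im}w-\varphi).$$
Then $h=\operatorname{Re}\Theta$ on $M$, and $d_wh=0$ at the point by (2.1.3).

Let $(z',w')\in T^{1,0}M$ be a unit eigenvector for the least Levi eigenvalue, and move along the line $(z+\tau z',\zeta+\tau\zeta')$. To first order, the points of $M$ above $z+\tau z'$ are $w+\tau w'+\sigma$, with $\sigma$ in the maximally real space $(I+i\varphi_s)\mathbb R^d$. In the second order expansion of $h$, the part bilinear in $\tau$ and $\sigma$ has the form
$$\operatorname{Re}\,\tau\big(\ell(\sigma)+\Theta_{w\zeta}(\sigma,\zeta')\big),$$
where $\ell$ extends to a complex linear form. Since $\Theta_{w\zeta}$ is nondegenerate, a bounded choice of $\zeta'$ cancels this part. The maximum over $\sigma$ is then attained at $\sigma=O(|\tau|^2)$.

As $\operatorname{Re}\Theta$ is pluriharmonic, the mean of $\Psi$ over $|\tau|=\varrho$ is at most $\Psi-c\nu\varrho^2+C\varrho^3$. This mean is at least $\Psi_R$. Take $\varrho$ to be a small multiple of $\nu$. ∎

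The holomorphic map $K=\zeta-i\langle\zeta\rangle W$ satisfies $\oint|\kappa-K|^2/|\zeta|\lesssim E$. Put $\eta=\operatorname{Re}K(0)$, so that $1/2\le|\eta|\le2$. Since $\operatorname{Re}K=\eta-\widetilde{\operatorname{Im}K}$, we obtain
$$\xi=\eta-\widetilde{\operatorname{Im}\kappa}+A,\qquad\oint|A|^2/|\zeta|\lesssim E. \tag{4.1.1}$$
Where $|\xi-\eta|\le|\xi|/2$, the vector $v=\eta/|\eta|$ satisfies $v\cdot\operatorname{Re}\zeta\ge|\zeta|/2$. Elsewhere $|\xi-\eta|\ge(1+|\zeta|)/10$. Therefore
$$T_{1/2}(f)\le2\oint|\zeta|\,\mathbf 1_{\{|\xi-\eta|\ge(1+|\zeta|)/10\}}. \tag{4.1.2}$$

### 4.2 The Decomposable Case

**Proof of Theorem 1.1.4.** By (2.1.3) and the hypothesis, $|\operatorname{Im}\kappa|\lesssim|\zeta|\nu^\gamma$. Put $p=\max(2,3/\gamma)$. Lemma 4.1.2 gives $\oint|\operatorname{Im}\kappa|^p|\zeta|^{1-p}\lesssim E$, and the same bound follows for $\widetilde{\operatorname{Im}\kappa}$.

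On the set in (4.1.2), either $|A|$ or $|\widetilde{\operatorname{Im}\kappa}|$ is at least $|\zeta|/20$. Chebyshev's inequality gives $T_{1/2}(f)\lesssim E$, so (C) holds. The last assertion follows from Łojasiewicz's inequality, since $\nu$ is then continuous and subanalytic. ∎

**Proof of Theorem 1.1.5, sufficiency.** Assume that $|g|\ge e^{-C_0/|g'|}$ near $0$, and write $t=s_2=w_2$. On $M_g$,
$$\operatorname{Im}\kappa_1=0,\qquad\operatorname{Im}\kappa_2=-\xi_1\operatorname{Re}(g'(t)a_1\bar a_2),\qquad|\xi_1g(t)|\lesssim|\zeta|\nu .$$
So $\xi_1=\eta_1+A_1$ by (4.1.1). Since $w_2$ is real, Lemma 4.1.1 and the bound on conjugation give a constant $t_0$ with $\oint|\zeta||t-t_0|^2\lesssim E$. We may take $t_0$ in the range of $t$. Integrating the inequality
$$|\eta_1g(t_0)|\lesssim|A_1|+|\zeta||t-t_0|+|\zeta|\nu$$
and using Lemma 4.1.2, we find $|\eta_1g(t_0)|\lesssim E^{1/3}$.

Put $b=-\eta_1\operatorname{Re}(g'(t_0)a_1\bar a_2)$. Then $|\operatorname{Im}\kappa_2-b|\lesssim|A_1|+|\zeta||t-t_0|$, and (4.1.1) becomes
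$$\xi-\eta=(0,-\widetilde b)+A',\qquad\oint|A'|^2/|\zeta|\lesssim E .$$
Zygmund's inequality [Z, Ch. VII] states that $\oint e^{|\widetilde h|}\le4$ for real $h$ with $|h|\le1$. Since $|b|\le r^2|\eta_1g'(t_0)|$, the set $B=\{|\widetilde b|\ge1/20\}$ has measure at most
$$4\exp\Big(\frac{-1}{20r^2|\eta_1g'(t_0)|}\Big)\le4\big(e^{-1/|\eta_1|}e^{-C_0/|g'(t_0)|}\big)^6\le4|\eta_1g(t_0)|^6\lesssim E^2 .$$
The first inequality holds for small $r$ because $\eta_1$ and $g'$ are bounded. By Cauchy–Schwarz, $\oint|\zeta|\mathbf 1_B\lesssim E$. On the rest of the set in (4.1.2) we have $|A'|\ge|\zeta|/20$. Hence $T_{1/2}(f)\lesssim E$. ∎

### 4.3 The Non Decomposable Case

**Proof of Theorem 1.1.5, necessity.** Suppose that for every $k$ there is $t$, with $|t|<1/k$, such that $\gamma=|g'(t)|>0$ and $|g(t)|\le e^{-k/\gamma}$. Fix $R$ and $\varepsilon$. We construct a disc in $\Omega_\varepsilon$ that violates (C).

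Put $L=4/\varepsilon$, fix $\delta>0$ small compared with $\varepsilon$, and let $S=L/(\delta^2\gamma)\ge1$. Let $P$ be a Taylor polynomial that approximates, within $1/5$ on the closed disc, the odd function
$$\tfrac12\log\frac{1+\varrho\tau}{1-\varrho\tau},\qquad\varrho=1-e^{-4S}.$$
Then $P(0)=0$, $|\operatorname{Im}P|\le1$ and $|P|\le4S$. Moreover $\pm\operatorname{Re}P\ge S$ on two arcs of length $2e^{-4S}$, centered at $\pm1$.

Let $n=\deg P$, and define polynomials by their values on the circle:
$$a_1=-\delta\,\frac{\overline{g'(t)}}{\gamma}\,\tau^n\operatorname{Im}P,\qquad a_2=\delta\tau^n .$$
On the circle, $\operatorname{Re}(g'(t)a_1\bar a_2)=-\delta^2\gamma\operatorname{Im}P$. Also $\operatorname{Re}(g(t)a_1\bar a_2)=\mu\operatorname{Im}P$ for a real constant $\mu$ with $|\mu|\le\delta^2|g(t)|$. Set
$$w=(\mu P,\ t),\qquad\kappa=(1,\ \delta^2\gamma P),\qquad f=(a,\zeta),\quad\zeta=\zeta(w,\kappa).$$
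The disc $(a,w)$ is attached to $M_g$, and (2.1.3) holds on the circle. We have $|\operatorname{Im}\kappa|\le\delta^2\gamma$, $|\operatorname{Re}\kappa|\ge1$ and
$$|w|\le|t|+4L|g(t)|/\gamma\le(1+4L)/k .$$
So for large $k$ the disc $f$ lies in $\Omega_\varepsilon$, and $|\zeta-\kappa|\le\varepsilon|\zeta|/4$.

On the circle $\Psi\circ f=\operatorname{Re}\Theta(w,\zeta)$, so $\oint\Psi\circ f=\operatorname{Re}\Theta((0,t),\zeta(0))$. Taking $s=(0,t)$ in the definition of $\Psi$ shows that the pluriharmonic function $\operatorname{Re}\Theta((0,t),\zeta)-C|g(t)|\operatorname{Re}\langle\zeta\rangle$ is a minorant of $\Psi$. Hence
$$E_R(f)\le C|g(t)|\le Ce^{-k/\gamma}.$$
For any unit vector $v$, on one of the two arcs we have $v\cdot\operatorname{Re}\kappa\le1$ and $|\kappa|\ge L$. On that arc $\varepsilon|\zeta|-v\cdot\operatorname{Re}\zeta\ge1$. Hence
$$T_\varepsilon(f)\ge\pi^{-1}e^{-4L/(\delta^2\gamma)} .$$
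Since $\gamma$ is bounded, $E_R(f)<\varepsilon T_\varepsilon(f)$ for large $k$. So (C) fails. ∎

**Example.** Let $M\subset\mathbb C^5$ be given by
$$\operatorname{Im}w_1=|z_3|^2+s_2\operatorname{Re}(z_1\bar z_2),\qquad\operatorname{Im}w_2=0 .$$
Its CR orbits are the hypersurfaces $s_2=\text{const}$. We show that the CR distribution $u=\delta_0(s_2)\,(w_1+i0)^{-1}$ is not decomposable.

Given $\varepsilon$, take the disc constructed above for $g(t)=t$ and $t=0$, and put $a_3=0$. Then $w\equiv0$, so $\oint\Psi\circ f=0$, while $T_\varepsilon(f)>0$. Thus $V_\varepsilon(a(0),e_1)<0$, where $e_1=(1,0)$. If $u$ were decomposable, Lemma 3.2.1 would make $F_\chi u(a(0),\lambda e_1)$ decay exponentially in $\lambda$ for some $\varepsilon$. But
$$F_\chi u(a(0),\lambda e_1)=\int\chi(s_1,0)\,\frac{e^{-i\lambda s_1-\lambda s_1^2/2}}{s_1+i0}\,ds_1\longrightarrow-2\pi i ,$$
because $(s_1+i0)^{-1}=(s_1-i0)^{-1}-2\pi i\,\delta_0$ and the contribution of the first term decays exponentially.

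## References

[AH] A. Andreotti, C. D. Hill, *E. E. Levi convexity and the Hans Lewy problem I*, Ann. Scuola Norm. Sup. Pisa 26 (1972).

[AiH] R. A. Airapetyan, G. M. Henkin, *Analytic continuation of CR functions through the "edge of the wedge"*, Soviet Math. Dokl. 24 (1981).

[BCT] M. S. Baouendi, C. H. Chang, F. Treves, *Microlocal hypo-analyticity and extension of CR functions*, J. Differential Geom. 18 (1983).

[BER] M. S. Baouendi, P. Ebenfelt, L. P. Rothschild, *Real Submanifolds in Complex Space and Their Mappings*, Princeton, 1999.

[BR] M. S. Baouendi, L. P. Rothschild, *Normal forms for generic manifolds and holomorphic extension of CR functions*, J. Differential Geom. 25 (1987).

[BRT] M. S. Baouendi, L. P. Rothschild, F. Treves, *CR structures with group action and extendability of CR functions*, Invent. Math. 82 (1985).

[BS] S. Bu, W. Schachermayer, *Approximation of Jensen measures by image measures under holomorphic functions and applications*, Trans. Amer. Math. Soc. 331 (1992).

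[BT] M. S. Baouendi, F. Treves, *A property of the functions and distributions annihilated by a locally integrable system of complex vector fields*, Ann. of Math. 113 (1981).

[D] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book.

[E1] N. Eisen, *On the holomorphic extension of CR distributions from non generic CR submanifolds of $\mathbb C^L$*, arXiv:math/0504521.

[E2] N. Eisen, *Holomorphic extension of decomposable distributions from a CR submanifold of $\mathbb C^L$*, arXiv:math/0510184.

[E3] N. Eisen, *On the holomorphic extension of CR functions from non-generic CR submanifolds of $\mathbb C^n$*, Ark. Mat. 50 (2012).

[H1] L. Hörmander, *$L^2$ estimates and existence theorems for the $\bar\partial$ operator*, Acta Math. 113 (1965).

[H2] L. Hörmander, *On the existence of real analytic solutions of partial differential equations with constant coefficients*, Invent. Math. 21 (1973).

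[HMW] R. Hunt, B. Muckenhoupt, R. Wheeden, *Weighted norm inequalities for the conjugate function and Hilbert transform*, Trans. Amer. Math. Soc. 176 (1973).

[Ma] A. Martineau, *Théorèmes sur le prolongement analytique du type "Edge of the Wedge Theorem"*, Séminaire Bourbaki, exp. 340 (1968).

[Mu] M. Mustață, *The multiplier ideals of a sum of ideals*, Trans. Amer. Math. Soc. 354 (2002).

[OT] T. Ohsawa, K. Takegoshi, *On the extension of $L^2$ holomorphic functions*, Math. Z. 195 (1987).

[Pi] S. I. Pinchuk, *Bogolyubov's theorem on the "edge of the wedge" for generic manifolds*, Math. USSR-Sb. 23 (1974).

[Po] E. A. Poletsky, *Plurisubharmonic functions as solutions of variational problems*, Proc. Sympos. Pure Math. 52 (1991).

[Sj] J. Sjöstrand, *Singularités analytiques microlocales*, Astérisque 95 (1982).

[Sk] H. Skoda, *Application des techniques $L^2$ à la théorie des idéaux d'une algèbre de fonctions holomorphes avec poids*, Ann. Sci. École Norm. Sup. 5 (1972).

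[Tr] J.-M. Trépreau, *Sur la propagation des singularités dans les variétés CR*, Bull. Soc. Math. France 118 (1990).

[Tu] A. E. Tumanov, *Extension of CR functions into a wedge from a manifold of finite type*, Math. USSR-Sb. 64 (1989).

[Tv] F. Treves, *Hypo-Analytic Structures*, Princeton, 1992.

[Z] A. Zygmund, *Trigonometric Series*, Cambridge, 1959.
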